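\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper, total={7in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{quest}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Small universal posets from greedy bicliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Balogh, Garcia and Sales that some poset of size $2^{n/2+o(n)}$ contains every $n$-element poset as an induced subposet. The proof also yields the explicit error term $O(n\log\log n/\log n)$ in the exponent.

The argument is self-contained. In place of the Szemer\'edi Regularity Lemma, it uses a greedy removal of bicliques and one double count.
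\end{abstract}

\section{Introduction}

An \emph{order embedding} of a poset $P$ into a poset $Q$ is a map $\psi:P\to Q$ such that $\psi(x)\le_Q\psi(y)$ holds exactly when $x\le_P y$. Such a map is automatically injective. Write $\mathcal P_n$ for the family of $n$-element posets, and call $Q$ \emph{universal} for $\mathcal P_n$ if each member of the family has an order embedding into $Q$. Let $f(n)$ be the least size of such a poset. The following question is due to Hamkins~\cite{Hamkins}.

\begin{quest}
How fast does $f(n)$ grow?
\end{quest}

The corresponding problem for graphs was introduced by Moon~\cite{Moon}, and Alon~\cite{Alon} showed that its answer is $(1+o(1))2^{(n-1)/2}$. For posets, even the exponent is unknown. The Boolean lattice gives $f(n)\le 2^n$, and the enumeration of posets by Kleitman and Rothschild~\cite{KR} gives $f(n)\ge 2^{n/4-o(n)}$. Bonamy, Esperet, Groenland and Scott~\cite{BEGS}, improving on Dul\k{e}ba, Gawrychowski and Janczewski~\cite{DGJ}, found labels of $n/4+o(n)$ bits from which any two elements of a poset can be compared. However, the resulting relation on the set of all labels need not be transitive, so this does not bound $f(n)$.

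Bastide, Groenland and Nenadov~\cite{BGN} proved that $f(n)\le 2^{2n/3+O(\sqrt n)}$. Balogh, Garcia and Sales~\cite{BGS} then showed that $f(n)\le 2^{n/2+\eta n}$ for every $\eta>0$ and all large $n$. Their proof combines a transitive labeling scheme with the regularity lemma, an induced embedding lemma, and a forbidden induced subgraph of comparability graphs. We give an elementary proof of their theorem, in a slightly stronger form.

\begin{thm}\label{thm:main}
For all sufficiently large $n$, the family $\mathcal P_n$ has a universal poset $Q_n$ with
\begin{align*}
    |Q_n|\le 2^{n/2+4n\log\log n/\log n}.
\end{align*}
In particular, for every $\eta>0$ we have $f(n)\le 2^{n/2+\eta n}$ whenever $n\ge n_0(\eta)$.
\end{thm}

The proof joins two known ideas. The first is due to Hubi\v{c}ka~\cite{Hubicka}, who used it in Ramsey theory. List the elements of a poset in any order, and label each element by the word that records its relations to the earlier ones. These words then form a copy of the poset inside one fixed poset of words. The second idea comes from the data structure of Munro and Nicholson~\cite{MN}, which compresses a poset by repeatedly removing bicliques. It rests on the fact that a balanced biclique on $2q$ elements has at most $2^{q+1}$ downsets and at most $2^{q+1}$ upsets, which amounts to about half a bit per element.

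We therefore list the poset one biclique at a time. The obstacle is that an element lying between the two sides of a biclique has to record both a downset and an upset, and then nothing is saved. The new step is a rule that overcomes this: \emph{always take the biclique that ends earliest in a fixed linear extension}. With this rule, the comparisons that cause the extra cost contain no biclique themselves (Lemma~\ref{lem:free}), so there are few of them.

\medskip
\noindent\textbf{Organization and notation.}
We define the poset of words in Section~\ref{sec:words}, analyze the greedy rule in Section~\ref{sec:bicliques}, and combine the two in Section~\ref{sec:proof}. Logarithms are in base $2$, and $[n]=\{1,\dots,n\}$. The order of a poset $P$ always carries a subscript, as in $x<_P y$, to distinguish it from the usual order of the integers.

\section{A poset of words}\label{sec:words}

The construction in this section is a recursive variant of the one in~\cite[Section~4.2]{Hubicka}. Let $W$ be the set of finite words over the alphabet $\{-,0,+\}$, whose letters are ordered by ${-}<0<{+}$. Let $L$ consist of the empty word and the words beginning with $-$, and let $R$ consist of the empty word and the words beginning with $+$. By recursion on the length, we put $w\preceq w'$ if at least one of the following holds:
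\begin{enumerate}[label=(W\arabic*)]
    \item\label{W1} $w=au$ and $w'=a'u'$ for some letters $a\le a'$ and words $u\preceq u'$;
    \item\label{W2} $w\in L$ and $w'\in R$.
\end{enumerate}

\begin{prop}\label{prop:order}
The pair $(W,\preceq)$ is a poset.
\end{prop}

\begin{proof}
Both rules show that $L$ is closed downwards and $R$ is closed upwards under $\preceq$. We check the axioms by induction on the total length of the words involved. Reflexivity follows from~\ref{W2} for the empty word, and from~\ref{W1} for the other words. Transitivity and antisymmetry follow by induction when both given comparisons use~\ref{W1}.

Suppose then that $w\preceq w'\preceq w''$ and that one of these comparisons uses~\ref{W2}. The closure properties give $w\in L$ and $w''\in R$, so $w\preceq w''$. If moreover $w''=w$, then $w\in L\cap R$, and by closure $w'\in L\cap R$ as well. Hence $w$ and $w'$ are both the empty word.
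\end{proof}

For elements $x,v$ of a poset $P$, let $s(x,v)$ be $-$ if $x<_P v$, be $+$ if $x>_P v$, and be $0$ otherwise. By transitivity, for all $x,y\ne v$,
\begin{align}\label{eq:monotone}
    x\le_P y \qquad\text{implies}\qquad s(x,v)\le s(y,v).
\end{align}
Let $\sigma=(v_1,\dots,v_m)$ be a sequence of elements of $P$, with repetitions allowed. If $x$ first appears in $\sigma$ at position $j$, then its \emph{label} is the word
\begin{align*}
    w_\sigma(x)=s(x,v_1)\,s(x,v_2)\cdots s(x,v_{j-1}).
\end{align*}

\begin{prop}\label{prop:embedding}
If $x$ and $y$ appear in $\sigma$, then $x\le_P y$ if and only if $w_\sigma(x)\preceq w_\sigma(y)$.
\end{prop}

\begin{proof}
We use induction on $m$. Note that the pair $(w_\sigma(x),w_\sigma(y))$ satisfies~\ref{W2} exactly when $x\le_P v_1\le_P y$. This settles the case $v_1\in\{x,y\}$, since then one label is empty and~\ref{W1} does not apply.

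Otherwise, let $\tau=(v_2,\dots,v_m)$, so that $w_\sigma(x)=s(x,v_1)w_\tau(x)$ and $w_\sigma(y)=s(y,v_1)w_\tau(y)$. By induction and~\eqref{eq:monotone}, condition~\ref{W1} holds exactly when $x\le_P y$. As~\ref{W2} also implies $x\le_P y$, the statement follows.
\end{proof}

It thus suffices to find a small set $Q_n\subseteq W$ such that each $P\in\mathcal P_n$ can be listed in a sequence whose labels all lie in $Q_n$.

\section{Greedy bicliques}\label{sec:bicliques}

Fix integers $1\le q\le t\le n$ and a poset $P\in\mathcal P_n$. Using a linear extension, we identify the ground set of $P$ with $[n]$ so that $y<_P z$ implies $y<z$. A \emph{biclique} is a set $A\cup B\subseteq[n]$ with $|A|=|B|=q$ such that $a<_P b$ for all $a\in A$ and $b\in B$.

We choose disjoint bicliques $C_1,C_2,\dots$ greedily. As long as $[n]\setminus(C_1\cup\dots\cup C_{i-1})$ contains a biclique, let $C_i$ be one for which $c_i:=\max C_i$ is as small as possible. Suppose that the process stops after $r\ge 0$ steps. Let $C_{r+1}$ be the set of remaining elements, and put $c_{r+1}=n+1$. Write $i(x)$ for the index of the part containing $x$, and for $z\in[n]$ define
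\begin{align*}
    N(z)=\{y\in[n]:\ y<_P z,\ \ i(y)\le i(z),\ \ z<c_{i(y)}\}.
\end{align*}
These are the elements that the label of $z$ will have to name one by one.

\begin{lemma}\label{lem:free}
There are no $q$-element sets $A,B\subseteq[n]$ such that $A\subseteq N(z)$ for every $z\in B$.
\end{lemma}

\begin{proof}
Suppose that there are. Then $A\cup B$ is a biclique. Let $i=\min\{i(y):y\in A\}$. Every $z\in B$ satisfies $i(z)\ge i$ and $z<c_i$. Hence
\begin{align*}
    A\cup B\subseteq C_i\cup\dots\cup C_{r+1}
    \qquad\text{and}\qquad
    \max(A\cup B)=\max B<c_i.
\end{align*}
If $i\le r$, this contradicts the choice of $C_i$. If $i=r+1$, it contradicts the fact that the process stopped.
\end{proof}

The double count of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} now shows that few of the sets $N(z)$ are large.

\begin{cor}\label{cor:few}
At most $q(en/t)^q$ elements $z$ satisfy $|N(z)|\ge t$.
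\end{cor}

\begin{proof}
Let $h$ be the number of such elements, and count the pairs $(A,z)$ with $A\subseteq N(z)$ and $|A|=q$. There are at least $h\binom tq$ of them, and by Lemma~\ref{lem:free} there are at most $q\binom nq$. The bound follows from $\binom tq\ge(t/q)^q$ and $\binom nq\le(en/q)^q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $n$ be sufficiently large, and set
\begin{align*}
    q=\left\lfloor\frac{\log n}{3\log\log n}\right\rfloor,\qquad
    t=\left\lceil\frac{n}{(\log n)^2}\right\rceil,\qquad
    k=\left\lceil\frac{n}{2q}\right\rceil.
\end{align*}
Then $1\le q\le t\le n$. Since $(\log n)^{2q}\le n^{2/3}$ and $qe^q=n^{o(1)}$, we also have
\begin{align}\label{eq:parameters}
    q(en/t)^q\le t.
\end{align}

A \emph{block} is a word of length $2q$ that belongs to one of the four sets
\begin{align*}
    \{0,+\}^q\times\{0\}^q,\qquad \{+\}^q\times\{0,+\}^q,\qquad
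    \{0\}^q\times\{-,0\}^q,\qquad \{-,0\}^q\times\{-\}^q.
\end{align*}
A \emph{pattern} is a word consisting of $t$ zeros followed by $k$ blocks, so its length is at least $n+t$. Let $Q_n$ be the set of words of length less than $n+t$ that can be obtained from a prefix of a pattern by changing at most $2t$ letters. By Proposition~\ref{prop:order}, $(Q_n,\preceq)$ is a poset.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound the size of $Q_n$. There are at most $2^{q+2}$ blocks, and hence at most $2^{(q+2)k}$ patterns. There are at most $2n$ choices for the length of the prefix, and at most $(4n)^{2t}$ ways to make the changes. Therefore
\begin{align*}
    \log|Q_n|\le (q+2)k+\log(2n)+2t\log(4n)
    =\frac n2+\frac nq+O\left(\frac{n}{\log n}\right)
    \le\frac n2+\frac{4n\log\log n}{\log n}.
\end{align*}

To prove universality, let $P\in\mathcal P_n$, and take $C_1,\dots,C_{r+1}$ and the sets $N(z)$ from Section~\ref{sec:bicliques}. By Corollary~\ref{cor:few} and~\eqref{eq:parameters}, there is a set $S\subseteq[n]$ of size exactly $t$ such that $|N(z)|<t$ for all $z\notin S$. (Elements of high degree are set aside in a similar way in~\cite{BGS}.) Let $\sigma$ be the sequence of length $n+t$ that lists
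\begin{align*}
    S,\ C_1,\ C_2,\ \dots,\ C_{r+1}
\end{align*}
in turn, each set in increasing order. The elements of $S$ thus appear twice. By Proposition~\ref{prop:embedding}, it is enough to show that $w_\sigma(z)\in Q_n$ for every $z\in[n]$.

Fix $z$. For each $i\le r$, define a word $u_i$ with one letter for each $y\in C_i$, in increasing order of $y$:
\begin{itemize}
    \item if $z\ge c_i$, the letter is $+$ when $y<_P z$, and $0$ otherwise;
    \item if $z<c_i$, the letter is $-$ when $z<_P y$, and $0$ otherwise.
\end{itemize}
Each $u_i$ is a block. Indeed, write $C_i=A\cup B$ as in the definition of a biclique, so that $A$ is listed before $B$. If $z$ lies above some element of $B$ in $P$, then it lies above all of $A$. If $z$ lies below some element of $A$, then it lies below all of $B$. Let $u$ be the pattern whose blocks are $u_1,\dots,u_r$, followed by $k-r$ all-zero blocks.

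We compare $w_\sigma(z)$ with the prefix of $u$ of the same length. If $z\in S$, then $w_\sigma(z)$ has fewer than $t$ letters, so it lies in $Q_n$. Suppose that $z\notin S$, and consider a position of $w_\sigma(z)$ beyond the first $t$. Let $y\in C_i$ be the element of $\sigma$ at this position. Since $y$ is listed before $z$, we have $i\le i(z)$.
\begin{itemize}
    \item If $i\le r$ and $z\ge c_i$, then $y\le z$, so $z<_P y$ is impossible and the two letters agree.
    \item If $i\le r$ and $z<c_i$, then the letters differ only when $y<_P z$, in which case $y\in N(z)$.
    \item If $i=r+1$, then $y<z<c_{r+1}$ and the letter of $u$ is $0$. Again the letters differ only when $y<_P z$, in which case $y\in N(z)$.
\end{itemize}
The two words therefore differ in at most $t+|N(z)|\le 2t$ positions. Hence $w_\sigma(z)\in Q_n$, as required.
\end{proof}

\section{Concluding remarks}

Balogh, Garcia and Sales~\cite{BGS} suggest that $f(n)=2^{n/4+o(n)}$. A better choice of the sequence $\sigma$ alone cannot lower the exponent $n/2$, in the following sense. Suppose that $F\subseteq W$ and that every poset on $[n]$ can be listed in a sequence of length at most $2n$ whose labels all lie in $F$. Let $p_n$ be the number of posets on $[n]$, so that $\log p_n=n^2/4+O(n)$ by~\cite{KR}, and let $\ell=\lceil\sqrt n\,\rceil$. A poset on $[n]$ is determined by its sequence, the order on the $n-\ell$ elements that appear first, and the labels of the other $\ell$ elements. Thus $p_n\le(n+1)^{2n}p_{n-\ell}|F|^{\ell}$, which gives
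\begin{align*}
    \log|F|\ge n/2-O(\sqrt n\log n).
\end{align*}
The loss arises because each comparison is stored by whichever of its two elements is listed later. It would be interesting to know whether the comparisons can be shared evenly among the elements while keeping the relation on labels transitive.

\end{document}
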